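# NEXPTIME Solvability for Linear Equations over Tuples of Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that nonnegative integer solvability of linear equations over unordered data is NEXPTIME-complete for every arity $k\ge 2$. As an application, we classify integer reachability for vector addition systems whose counters are indexed by tuples of data. It is NEXPTIME-complete without registers, in 2NEXPTIME with one register (and complete from arity three), and undecidable with two.

## 1 Introduction

The state equation is a standard tool for the analysis of Petri nets. When tokens carry tuples of data, it becomes the *$\mathbb N$-solvability problem*: is a given vector a sum of renamed copies of finitely many generators? In its simplest case of arity two, the problem asks whether a graph with integer edge weights is a sum of isomorphic copies of given weighted graphs. The copies may use additional vertices, as long as the weights there cancel.

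For arity one the problem is NP-complete [12]. For larger arities, Hofman and Różycki [13] gave a NEXPTIME algorithm. To our knowledge, no lower bound beyond NP was known. Adding control states and registers leads to integer reachability in data vector addition systems with states (data VASS). Guttenberg, Kamiński and Lasota [9] recently proved this problem decidable for single data values. They left open its decidability for tuples and for ordered data.

Our upper bounds for these problems resemble the analysis of arrays by Raya and Kunčak [18]. They regard an array as an element of a power structure and count its indices by Venn regions. A sparse solution of the counting constraints singles out a few components, from which a whole model is rebuilt. A data vector is also an array, with integer entries and tuples as indices. The new difficulty is that tuples overlap, so components cannot be filled in independently. We overcome it with signed combinations of injections.

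This gives a NEXPTIME procedure for $\mathbb N$-solvability over sets and tuples, even when the arity is part of the input. Applied to the Venn regions that a run induces on the data, it also decides integer reachability with one register.

Our main hardness result shows that exponentially many explicit data values can be necessary, and that $\mathbb N$-solvability is NEXPTIME-complete already for weighted graphs. One register raises the construction by an exponential. Two registers make it unbounded, which answers the question of [9] on tuples negatively. A simpler argument does the same for ordered data.

## 2 Explicit Indices for Sums of Data Vectors

We fix a countably infinite set $\mathbb A$ of *atoms*. An instance comes with finitely many *places*, each with an arity $k$. A *tuple place* $p$ has *facts* $p(a_1,\dots,a_k)$. A *set place* has facts $p\{a_1,\dots,a_k\}$, indexed by $k$-element sets.

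**Definition 1.** A *vector* is a function from facts to $\mathbb Z$ that is zero almost everywhere. We write it as a formal sum. Its *support* $\operatorname{supp}v$ is the set of atoms in its nonzero facts, and $\|v\|$ is the sum of the absolute values of its weights. A vector is *over* $U$ if its support is contained in $U$. A *copy* of $v$ is its image under a permutation of $\mathbb A$.

**Definition 2.** Given a finite set $\mathcal G$ of vectors, called *generators*, and a vector $b$, the *$\mathbb N$-solvability problem* asks whether $b$ is a finite sum of copies of generators.

Inputs list their nonzero facts, with binary weights unless stated otherwise. The vectors $[\mathbb A]^k\to\mathbb Z^d$ of [13] are those with $d$ set places of arity $k$. For fixed arity, set places reduce to tuple places by replacing each set with the sum of its orderings.

The first lemma lets us move arbitrarily many atoms into a small set. Restriction of maps is extended linearly to formal combinations.

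**Lemma 1.** *Let $W$ be a finite coloured set. Suppose that each colour class contains $s$ disjoint sets of $s$ atoms, called shelves and numbered $1,\dots,s$. For $T\subseteq W$ with $|T|\le s$, there are integer combinations $\mu_T$ of colour-preserving injections from $T$ into the shelves such that $\mu_\emptyset$ is the empty map and $\mu_T|_{T'}=\mu_{T'}$ whenever $T'\subseteq T$.*

*Proof.* We use induction on $|T|$, keeping the images within the shelves numbered at most $|T|$. For $T\neq\emptyset$, choose a colour-preserving injection $\delta$ of $T$ into the shelves numbered $|T|$. Put

$$\mu_T=\sum_{T'\subsetneq T}(-1)^{|T\setminus T'|+1}\,\bigl(\mu_{T'}\cup\delta|_{T\setminus T'}\bigr),$$

where the union extends every map in $\mu_{T'}$. The extended maps are injective, because their two parts use different shelves.

Restrict this sum to $T\setminus\{x\}$. For $T''\subsetneq T\setminus\{x\}$, the terms for $T''$ and $T''\cup\{x\}$ have opposite signs and, by induction, equal restrictions. The only remaining term gives $\mu_{T\setminus\{x\}}$. Restrictions to smaller sets follow by induction. ∎

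Now let $V$ be a finite set of atoms partitioned into $c$ colours, and let $\Gamma$ be the group of colour-preserving permutations of $V$. A *region* is a $\Gamma$-orbit of facts over $V$.

**Lemma 2.** *Let $b=g_1+\dots+g_m$, where each $g_j$ is over $V$ and has support of size at most $s$, with $s\ge2$. Suppose that the nonzero facts of the $g_j$ lie in $r$ regions and that $\|g_j\|,\|b\|\le\Delta$, with $\Delta\geq 1$. Let $\operatorname{supp}b\subseteq S_0\subseteq V$. Then there are $J\subseteq\{1,\dots,m\}$ and $U$ with $S_0\subseteq U\subseteq V$ and*

$$|U|\le |S_0|+s\,(r+1)!\,\Delta^r+cs^2 \tag{1}$$

*such that:*

*(a) each colour class is contained in $U$ or has at least $s^2$ atoms in $U$;*

*(b) $g_j$ is over $U$ for every $j\in J$;*

*(c) $b-\sum_{j\in J}g_j$ is a combination, with strictly positive integer coefficients, of all the vectors in*

$$\mathcal B=\{\gamma g_j \mid \gamma\in\Gamma,\ j\notin J,\ \gamma g_j\text{ is over }U\}.$$

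*Proof.* **Counting by regions.** Let $[v]\in\mathbb Z^r$ list the total weight of $v$ in each of the $r$ regions. Let $A$ be the matrix with columns $[g_1],\dots,[g_m]$. Let $J$ be the set of those $j$ such that $y_j=0$ whenever $y\ge0$ and $Ay=0$. This cone is rational, so some $\lambda\in\mathbb N^m$ satisfies $A\lambda=0$ and is positive exactly outside $J$.

The all-ones vector belongs to the polyhedron $\{x\ge0\mid Ax=[b]\}$. Write it as $x+y$, where $x$ is a convex combination of vertices, $y\ge 0$ and $Ay=0$. Then $x_j=1$ for $j\in J$. A vertex has at most $r$ nonzero entries, each at most $r!\,\Delta^r$ by Cramer's rule. Hence $|J|\le(r+1)!\,\Delta^r$.

**Choosing the explicit atoms.** Let $S$ consist of $S_0$ and the supports of the $g_j$ with $j\in J$. Call a colour class *large* if it has at least $s^2$ atoms outside $S$. Let $W$ be the union of the large classes, minus $S$. Choose shelves in $W$ as in Lemma 1, and let $U$ consist of $V\setminus W$ and the shelves. This gives (1), (a) and (b).

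**Moving the other atoms.** A colour-preserving injection from a subset of $W$ into the shelves extends to an element of $\Gamma$ that fixes $V\setminus W$. For a fact $f$ with at most $s$ atoms, we can therefore put

$$\Pi f=\mu_{W\cap\operatorname{supp}f}\,f,$$

and extend $\Pi$ linearly. The restriction property in Lemma 1 gives $\Pi g_j=\mu_{W\cap\operatorname{supp}g_j}\,g_j$. For $j\notin J$, this is an integer combination of elements of $\mathcal B$.

The vector $b'=b-\sum_{j\in J}g_j$ is over $S$, so $\Pi b'=b'$. Since also $b'=\sum_{j\notin J}g_j$, it is an integer combination of elements of $\mathcal B$.

**Making the coefficients positive.** Fix $g\in\mathcal B$. By (a), we can choose for each $j\notin J$ an image $\gamma_jg_j\in\mathcal B$, with $g$ among the choices. The vector $w=\sum_{j\notin J}\lambda_j\gamma_jg_j$ is over $U$ and satisfies $[w]=0$.

The group $\Gamma_U$ of colour-preserving permutations of $U$ acts transitively on the facts over $U$ of each region. So $\sum_{\gamma\in\Gamma_U}\gamma w$ is constant on each such set of facts, and its total there is zero. It is therefore the zero vector. We have written $0$ as a sum of elements of $\mathcal B$ that includes $g$. Adding enough such sums to the combination for $b'$ proves (c). ∎

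## 3 NEXPTIME Complexity for $\mathbb N$-Solvability

We use the theorem of Eisenbrand and Shmonin [3]. If $X\subseteq\mathbb Z^D$ is finite, with entries of absolute value at most $\Delta$, then every nonnegative integer combination of $X$ is such a combination of at most $2D\log_2(4D\Delta)$ elements of $X$. We also use that a linear system solvable over $\mathbb N$ has a solution of polynomial bit length [6].

**Theorem 1.** *$\mathbb N$-solvability is in NEXPTIME, even when the arities are part of the input. It is in NP when the arities and the number of places are bounded and the weights are unary.*

*Proof.* Let $n$ be the input length. Let $k\geq1$ bound the arities, $s\geq2$ the support sizes of the generators, and $\Delta$ the norms. With a single colour, a region is determined by a place and a pattern of equalities among its arguments. Let $r\le n$ be the number of regions occurring in $\mathcal G$. Figure 1 gives the verifier.

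> On input $\langle(\mathcal G,b),w\rangle$:
>
> 1. Fix $U\supseteq\operatorname{supp}b$ whose size is the bound (1) for $c=1$ and $S_0=\operatorname{supp}b$. Set $D=r|U|^k$.
> 2. Read $w$ as at most $2D\log_2(4D\Delta)$ copies of generators over $U$, each with a multiplicity in binary.
> 3. Accept iff their weighted sum is $b$.
>
> **Fig. 1.** Verifier for $\mathbb N$-solvability.

⇒) If the instance is solvable, Lemma 2 and a renaming give a solution over $U$. The copies over $U$ involve at most $D$ facts. By [3,6], there is an accepted certificate whose length and verification time are polynomial in $n$ and $|U|^k$.

⇐) An accepted certificate is a solution.

In general, $|U|^k\le2^{n^{O(1)}}$. In the restricted case, $k$ and $r$ are bounded and $\Delta\le n$, so $|U|^k$ is polynomial. ∎

### 3.1 Forcing Exponentially Many Atoms

Figure 2 defines an instance with five set places and a parameter $N\ge2$ written in binary. Different variables of a generator denote different atoms. The generator *first* is *edge* with $z$ substituted for $u$.

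$$
\begin{aligned}
\mathit{edge}(z,u,v)&=-\mathsf T\{z\}-\mathsf P\{u\}+\mathsf P\{v\}+N\,\mathsf E\{u,v\}+(N-1)\mathsf D\{v\}+\mathsf L\{z,v\}-\mathsf L\{u,v\}\\
\mathit{first}(z,v)&=-\mathsf T\{z\}-\mathsf P\{z\}+\mathsf P\{v\}+N\,\mathsf E\{z,v\}+(N-1)\mathsf D\{v\}\\
\mathit{move}(u,v,y)&=-\mathsf E\{u,v\}-\mathsf D\{v\}-\mathsf D\{y\}-\mathsf L\{u,y\}+\mathsf L\{v,y\}\\
\mathit{stop}(u)&=-\mathsf P\{u\}\\
\mathit{drop}(u,v)&=-\mathsf E\{u,v\}\\
b&=-N\,\mathsf T\{\alpha\}-\mathsf P\{\alpha\}
\end{aligned}
$$

**Fig. 2.** The path instance.

We call each copy of *edge* or *first* an *edge*, with tail $u$ (respectively $z$) and head $v$. The place $\mathsf L$ deposits the list of all heads at $\alpha$. The list must then travel along the edges, and an entry cannot be moved onto its own atom.

**Lemma 3.** *In every solution of the path instance, the edges form a simple path $\alpha=v_0,v_1,\dots,v_N$, with each edge occurring once. Every such path comes from a solution with $N^2+N+1$ copies.*

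*Proof.* Given a path, take its edges, the moves $(v_{h-1},v_h,v_j)$ for $1\le h<j\le N$, and $\mathit{stop}(v_N)$. Add $h$ copies of $\mathit{drop}(v_{h-1},v_h)$ for each $h$. Each $v_j$ with $j\ge1$ is the second or third argument of $N-1$ moves, and the $\mathsf L$-terms telescope for each $j$. So this is a solution.

Conversely, take any solution. The place $\mathsf T$ shows that there are exactly $N$ edges, all with $z=\alpha$. In particular, no edge enters $\alpha$. Write $\mathrm{in}(a)$ and $\mathrm{out}(a)$ for the degrees of $a$, counted with multiplicity. The other places give:

- (P) $\mathrm{out}(\alpha)\le1$, and $\mathrm{out}(a)\le\mathrm{in}(a)$ for $a\ne\alpha$.
- (E) For every move $(u,v,y)$, some edge joins $u$ and $v$, in one direction or the other.
- (D) An atom $a$ is the second or third argument of exactly $(N-1)\,\mathrm{in}(a)$ moves.
- (L) $\sum_{\text{edges}}(\mathsf L\{\alpha,v\}-\mathsf L\{u,v\})+\sum_{\text{moves}}(\mathsf L\{v,y\}-\mathsf L\{u,y\})=0$.

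Let $Y_0$ be the multiset of the $N$ heads. By induction on $i$, we find distinct atoms $v_0=\alpha,\dots,v_i$ such that, for $1\le h\le i$ and $Y_h=Y_{h-1}-\{v_h\}$:

- there is an edge from $v_{h-1}$ to $v_h$, and $\mathrm{in}(v_h)=1$;
- the solution contains the moves $(v_{h-1},v_h,y)$ for $y\in Y_h$, with multiplicity.

Call these edges and moves *known*, and suppose $i<N$. For $1\le h\le i$, the atom $v_h$ is the second argument of $N-h$ known moves and the third argument of $h-1$. Also $\mathrm{in}(v_0)=0$. By (D), no other move has its second or third argument among $v_0,\dots,v_i$. No other edge has its head among these atoms either.

In (L), collect the terms $\mathsf L\{\alpha,v\}$ of all edges, the negative terms of the known edges, and all terms of the known moves. They telescope to $\sum_{y\in Y_i}\mathsf L\{v_i,y\}$. A remaining term can contain $v_i$ only as the tail of an edge or the first argument of a move. Hence, as multisets,

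$$Y_i=\{\text{heads of edges leaving }v_i\}+\{\text{third arguments of moves }(v_i,v,y)\}. \tag{2}$$

A move $(v_i,v,y)$ has $v\notin\{v_0,\dots,v_i\}$, so no edge goes from $v$ to $v_i$. By (E), there is an edge from $v_i$ to $v$. Since $Y_i$ is nonempty, (2) now shows that some edge leaves $v_i$. By (P), exactly one does. It is not a known edge, so its head $v_{i+1}$ is a new atom.

Every move in (2) thus has second argument $v_{i+1}$, and its third argument differs from $v_{i+1}$. So $v_{i+1}$ occurs exactly once in $Y_i$, and the third arguments form $Y_{i+1}$. This completes the induction. For $i=N$, all edges are known. ∎

### 3.2 Encoding Tilings

A Wang tile $\tau$ has west, east, south and north colours $\tau_w,\tau_e,\tau_s,\tau_n$. Given a set of tiles, a tile $\tau_0$ and a number $M$, the *square tiling problem* asks for an $M\times M$ tiling with matching adjacent colours and $\tau_0$ in cell $(1,1)$. By the standard simulation of Turing machines [4,5], it is NEXPTIME-hard for $M$ in binary, and 2NEXPTIME-hard for $M=2^{2^n-1}$ with $n$ in unary.

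We extend the path instance for $N=2M+1$ with new set places. Add $-\mathsf X\{\alpha\}$ to the target. Replace *edge* by three versions, each obtained by adding one of

$$
\begin{aligned}
\mathit{row}&=-\mathsf X\{u\}+\mathsf X\{v\}+M\,\mathsf F\{u,v\}+M\,\mathsf F'\{u\},\\
\mathit{mid}&=-\mathsf X\{u\}+\mathsf O\{z,v\}+M\,\mathsf W\{z\}+M\,\mathsf S\{v\},\\
\mathit{col}&=M\,\mathsf G\{u,v\}+M\,\mathsf G'\{u\}.
\end{aligned}
$$

Do the same for *first*, with $z$ in place of $u$. For every tile $\tau$, add the generator

$$
\begin{aligned}
\mathit{tile}_\tau(x,x',y,y')={}&-\mathsf F\{x,x'\}-\mathsf F'\{x\}-\mathsf G\{y,y'\}-\mathsf G'\{y\}\\
&-\mathsf H_{\tau_w}\{x,y'\}+\mathsf H_{\tau_e}\{x',y'\}-\mathsf V_{\tau_s}\{x',y\}+\mathsf V_{\tau_n}\{x',y'\}.
\end{aligned}
$$

Add the *corner* generator $\mathit{tile}_{\tau_0}(x,x',y,y')-\mathsf O\{x,y\}$, whose copies also count as tiles. Finally, for every tile colour $\kappa$, add

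- the *sources* $\mathsf H_\kappa\{x,y\}-\mathsf W\{x\}$ and $\mathsf V_\kappa\{x,y\}-\mathsf S\{y\}$;
- the *sinks* $-\mathsf H_\kappa\{x,y\}$ and $-\mathsf V_\kappa\{x,y\}$.

Call the resulting instance $\mathcal I_M$.

**Lemma 4.** *$\mathcal I_M$ is solvable if and only if a tiling exists. In that case it has a solution with at most $3N^2$ copies.*

*Proof.* ⇒) Restricting a solution to the places of Figure 2, Lemma 3 gives a simple path $v_0,\dots,v_N$. The place $\mathsf X$ imposes three conditions on the types of its edges. The first edge is *row* or *mid*. A later edge is *row* or *mid* exactly when its predecessor is *row*. The last edge is not *row*. So the types form a word $\mathit{row}^a\,\mathit{mid}\,\mathit{col}^{a'}$.

By $\mathsf F$ and $\mathsf G$, the number of tiles equals both $aM$ and $a'M$. Thus $a=a'=M$. Put $x_i=v_i$ and $y_j=v_{M+1+j}$ for $0\le i,j\le M$.

By $\mathsf F$, every tile has $\{x,x'\}=\{x_{i-1},x_i\}$ for some $i$, and each $i$ has exactly $M$ tiles. Nothing supplies $\mathsf F'\{x_M\}$, so the tiles with $i=M$ have $x=x_{M-1}$. They exhaust $\mathsf F'\{x_{M-1}\}$. Descending induction gives $(x,x')=(x_{i-1},x_i)$ for all tiles. Likewise, every tile has $(y,y')=(y_{j-1},y_j)$ for some $j$. We say that it lies in cell $(i,j)$, and write $t(i,j)$ for the number of tiles there.

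By $\mathsf W$, sources only supply $\mathsf H$-facts containing $x_0$. For $1\le i<M$, the equation for $\mathsf H_\kappa\{x_i,y_j\}$ therefore gives

$$\#\{\text{tiles in }(i+1,j)\text{ with west colour }\kappa\}\le\#\{\text{tiles in }(i,j)\text{ with east colour }\kappa\}. \tag{3}$$

So $t(i+1,j)\le t(i,j)$. Since $\sum_jt(i,j)=M$ for every $i$, equality holds. Since $\sum_it(i,j)=M$ for every $j$, each cell has exactly one tile.

Now (3) says that horizontal colours match. Sources only supply $\mathsf V$-facts containing $y_0$, so vertical colours match in the same way. The fact $\mathsf O\{x_0,y_0\}$ puts $\tau_0$ in cell $(1,1)$.

⇐) Take the path solution of Lemma 3 with the types above. Add one tile per cell, using the corner generator in $(1,1)$. Cancel the boundary with $2M$ sources and $2M$ sinks. This uses $N^2+N+1+M^2+4M\le3N^2$ copies. ∎

**Theorem 2.** *For every $k\ge2$, $\mathbb N$-solvability is NEXPTIME-complete for vectors $[\mathbb A]^k\to\mathbb Z$ with binary weights. It is also NEXPTIME-complete for vectors $[\mathbb A]^k\to\mathbb Z^d$ with unary weights and $d$ in the input.*

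*Proof.* Membership is Theorem 1. For hardness, we transform $\mathcal I_M=(\mathcal G,b)$ in three polynomial-time steps.

**Uniform arity.** Take a set $Z=\{z_1,\dots,z_{k+1}\}$ of new atoms. For a vector $v$ whose support avoids $Z$, obtain $v^\sharp$ by replacing each index set $X$ with $X\cup\{z_1,\dots,z_{k-|X|}\}$. Take new set places $e_1,\dots,e_{k+1}$ of arity $k$, and let $\pi=\sum_j e_j(Z\setminus\{z_j\})$. The new generators are $g^\sharp+\pi$ for $g\in\mathcal G\cup\{0\}$. The new target is $b^\sharp+3N^2\pi$.

A solution with at most $3N^2$ copies can be renamed to avoid $Z$ and then padded with copies of $\pi$. Conversely, the places $e_j$ occur only positively. Every permutation used in a solution of the new instance must thus preserve each $Z\setminus\{z_j\}$, so it fixes $Z$ pointwise. Deleting the $e_j$ and the atoms of $Z$ gives a solution of $\mathcal I_M$.

**One place.** Number the places $p_0,\dots,p_{d-1}$, with $p_{d-1}=e_1$. Let $\Delta$ bound the norms of the current generators and target, and put $B=4\Delta^2$. Apply to all of them the linear map

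$$\varphi(v)(X)=\sum_iB^i\,v(p_i(X)).$$

It commutes with permutations, so it preserves solutions.

Conversely, the image of each generator has total weight at least $B^{d-1}-\Delta B^{d-2}\ge B^{d-1}/2$. The image of the target has total weight at most $\Delta B^{d-1}$. So a solution has at most $2\Delta$ copies. Let $w$ be the sum of the corresponding copies before applying $\varphi$, minus the target. Then $\varphi(w)=0$, and the entries of $w$ have absolute value at most $2\Delta^2+\Delta<B$. Hence $w=0$. This proves the first claim.

**Unary weights.** Let $p$ be the single place, and write $(\mathcal G,b)$ again for the instance. For each bit position $i$, add places $p_i^+$ and $p_i^-$, standing for $2^ip$ and $-2^ip$. Let $\hat v$ be the expansion of $v$ in these places, with coefficients $0$ and $1$. The new generators are the $\hat g$ and the *converters*

$$2p_{i-1}^{\pm}(X)-p_i^{\pm}(X)\quad(i\ge1),\qquad \pm p(X)-p_0^{\pm}(X).$$

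The new target is $-\widehat{(-b)}$. Adding converters turns any $\hat v$ into $v$. Applying this to the summands of a solution and to $-b$ gives a solution of the new instance. Conversely, the substitution $p_i^\pm\mapsto\pm2^ip$ sends the converters to zero and recovers a solution of the old one. ∎

Since NP ≠ NEXPTIME, Theorem 1 shows that the restrictions to a bounded number of places and to unary weights cannot be imposed together.

## 4 Combination with Registers

We use data VASS in the style of [14], with places of arbitrary arity. Each register holds one atom.

**Definition 3.** A *data VASS* with $\rho$ registers has a finite set $Q$ of locations, and its *states* are the elements of $Q\times\mathbb A^\rho$. It is given by finitely many triples (state, vector, state). Its *transitions* are the images of these triples under permutations of $\mathbb A$. Given states $\sigma_0,\sigma_1$ and a vector $b$, *integer reachability* asks for a path from $\sigma_0$ to $\sigma_1$ whose vectors sum to $b$.

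**Theorem 3.** *Integer reachability is in NEXPTIME without registers and in 2NEXPTIME with one register, even when the arities are part of the input.*

*Proof.* We treat one register first. By subdividing loops, we may assume that every transition changes location. Regard locations as new unary places, so that states are facts. Identify a transition $(\sigma,v,\sigma')$ with the vector $v-\sigma+\sigma'$, which determines it. By Euler's theorem, a multiset of transitions can be ordered into the required path exactly when:

1. its sum is $b-\sigma_0+\sigma_1$; and
2. it connects every state that it touches to $\sigma_0$.

Suppose a path exists, with transitions $g_1,\dots,g_m$. Let $S_0$ consist of the atoms of $b,\sigma_0,\sigma_1$, and let $V$ consist of $S_0$ and all atoms of the path. Colour $V$ by the Venn regions of the sets

$$I_q=\{a\in V\mid\text{the path visits }(q,a)\},\qquad q\in Q.$$

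Then $\Gamma$ maps visited states to visited states. Apply Lemma 2. The $g_j$ with $j\in J$, together with the combination in (c), form a multiset of transitions over $U$ that satisfies condition 1.

**Connectivity.** Let $\sigma$ be a state touched by the new multiset. It is over $U$, and it is visited by the original path. Take a prefix of that path ending in $\sigma$, and cut it at the transitions indexed by $J$. These transitions are kept. The endpoints of each remaining piece are over $U$, so it suffices to join them by transitions in $\mathcal B$.

List the successive register values of a piece, merging equal neighbours. One position at a time, replace each value outside $U$ by an atom of $U$ that has the same colour and differs from its two current neighbours. This is possible by (a), since $s^2\ge4$.

For each transition of the piece, the replacement is a colour-preserving injection of its one or two register atoms into $U$. By (a), it extends to an element of $\Gamma$ that maps the whole transition over $U$. The images belong to $\mathcal B$ and join the endpoints of the piece. By (c), they all occur in the new multiset. This proves condition 2.

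**Size.** Let $n$ be the input length and let $k\geq1$ bound the arities. There are $c\le2^{|Q|}$ colours and $r=O(nc^k)$ regions. By (1), $|U|$ is at most doubly exponential in a polynomial of $n$. By symmetry, we may take any set of that size containing $S_0$. Restricting the system to it gives an ordinary VASS with integer counters and of doubly exponential size. Reachability in such systems is in NP [10].

Without registers, use nullary places for the locations and a single colour. Then $r=O(n)$, so $|U|$ is singly exponential. Connectivity holds because every original transition has a copy in the new multiset. ∎

**Theorem 4.** *Integer reachability is NEXPTIME-hard without registers for arity two, and 2NEXPTIME-hard with one register for arity three.*

*Proof.* The first claim follows from Theorem 2, using one location with a loop for each generator.

For the second, let $M=2^{2^n-1}$. We simulate $\mathcal I_M$ by a system of size polynomial in $n$ and the tile set. Paths begin and end in a central location, where the register may change freely and any copy of a generator may be added.

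**Levels.** Include a separate path instance with parameter $2^n$, with its own places and start atom. Let each of its edges also supply $\mathsf K\{v\}$. By Lemma 3, exactly $2^n$ distinct atoms receive one unit of $\mathsf K$ each. Call them *levels*.

From the central location, with $\ell$ in the register, the system may subtract $\mathsf K\{\ell\}$ and start an excursion that keeps $\ell$ in the register. For $j=0,\dots,n-1$, the excursion passes through one of two locations $(j,0)$ and $(j,1)$. It then returns. A loop at $(j,\beta)$ adds $\mathsf R_j^\beta(\ell)$.

The target is zero on $\mathsf K$, so each level makes exactly one excursion, and no other atom makes any. The choices made by $\ell$ are the bits of a number $|\ell|<2^n$. Nothing else supplies $\mathsf R_j^\beta$, on which the target is also zero. Thus $\mathsf R_j^\beta(\ell)$ can be subtracted only if $\ell$ is a level and bit $j$ of $|\ell|$ is $\beta$. In that case any amount is available.

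**Successor.** For $i,j<n$ and $\beta\in\{0,1\}$, add the generators

$$\mathsf{Eq}_j(\ell,\ell')-\mathsf R_j^\beta(\ell)-\mathsf R_j^\beta(\ell'),$$

$$\mathsf{Succ}(\ell,\ell')-\sum_{j<i}\bigl(\mathsf R_j^1(\ell)+\mathsf R_j^0(\ell')\bigr)-\mathsf R_i^0(\ell)-\mathsf R_i^1(\ell')-\sum_{j>i}\mathsf{Eq}_j(\ell,\ell').$$

The target is zero on the new places. So $\mathsf{Succ}(\ell,\ell')$ is available, in any amount, exactly for levels with $|\ell'|=|\ell|+1$.

**Large weights.** In the generators of $\mathcal I_M$ and in the negative of its target, the weights that depend on $M$ are $M$, $2M$ and $2M+1$. Replace each summand $M\,p\{\bar a\}$ by $p^\top\{\bar a\}$, for a new place $p^\top$. With a new tuple place $p^*$ of arity at most three, add the converters

$$
\begin{gathered}
p^*(\ell,\bar a)-p^\top\{\bar a\}-\textstyle\sum_j\mathsf R_j^1(\ell),\\
2p^*(\ell,\bar a)-p^*(\ell',\bar a)-\mathsf{Succ}(\ell,\ell'),\\
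p\{\bar a\}-p^*(\ell,\bar a)-\textstyle\sum_j\mathsf R_j^0(\ell).
\end{gathered}
$$

The target of the system is the modified target of $\mathcal I_M$ plus the target of the separate path instance. We show that it is reachable if and only if $\mathcal I_M$ is solvable.

⇒) Given a path, substitute $M\,p\{\bar a\}$ for $p^\top\{\bar a\}$ and $2^{|\ell|}p\{\bar a\}$ for $p^*(\ell,\bar a)$. Erase all other places that do not belong to $\mathcal I_M$. Every converter used becomes zero, and what remains is a solution of $\mathcal I_M$.

⇐) Given a solution, choose levels disjoint from its atoms and give them the numbers $0,\dots,2^n-1$. The converters then turn each $p^\top\{\bar a\}$ into $M\,p\{\bar a\}$. The excursions and the successor generators supply exactly the tests that this consumes.

Lemma 4 completes the reduction. ∎

With two registers, a loop can use one pair of atoms arbitrarily often. The list argument of Lemma 3 then needs no bound on the length of the path. Below, *ordered atoms* are the rationals, with transitions closed under order-preserving bijections only.

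**Theorem 5.** *Integer reachability is undecidable with two registers, one binary tuple place and three unary places. Over ordered atoms, it is undecidable with two registers and two unary places.*

*Proof.* It is undecidable whether a two-counter machine started with zero counters halts with zero counters [17]. We build a system that follows the control graph of the machine in rounds $0,1,\dots,m$, with target vector $0$. Extra transitions at both ends set the registers $u,v$ arbitrarily. Each rule below has finitely many instances up to permutation.

**Distinct atoms.** Round $0$ loads some atom $a_0$ into $v$. It has a loop that chooses $y\ne v$ and adds $\mathsf L(v,y)-\mathsf A(y)$.

Round $i\ge1$ chooses an atom $a_i$, loads $(u,v)=(a_{i-1},a_i)$ and adds $\mathsf A(v)-\mathsf L(u,v)$. It has a loop that chooses $y\ne v$ and adds $\mathsf L(v,y)-\mathsf L(u,y)$.

Let $Y_i$ be the multiset of atoms chosen by the loop in round $i$, so that $a_i\notin Y_i$. Suppose that the totals on $\mathsf A$ and $\mathsf L$ vanish. We claim that $Y_i=\{a_{i+1},\dots,a_m\}$ as multisets.

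For $i=0$, this is the equation for $\mathsf A$. Assume the claim up to some $i<m$. Then each $a_h$ with $h\le i$ differs from all later atoms, so $a_i$ occurs just once in $a_0,\dots,a_m$. Only rounds $i$ and $i+1$ therefore affect the facts $\mathsf L(a_i,\cdot)$. This gives $Y_i=\{a_{i+1}\}+Y_{i+1}$ and proves the claim.

Hence $a_0,\dots,a_m$ are distinct. Conversely, for distinct atoms these choices of $Y_i$ are allowed and cancel $\mathsf A$ and $\mathsf L$.

**Counters.** Round $i\ge1$ also executes one instruction. For each counter $j$, it has a loop that adds $\mathsf C_j(v)-\mathsf C_j(u)$. An increment of $j$ adds one further $\mathsf C_j(v)$, a decrement subtracts one further $\mathsf C_j(u)$, and a successful zero test omits the loop for $j$. The amounts subtracted at $u$ and added at $v$ thus range exactly over the counter values before and after a correct execution of the instruction.

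Since the atoms are distinct, the totals on $\mathsf C_1$ and $\mathsf C_2$ vanish exactly when round $1$ starts from zero, each later round starts from the result of the previous one, and round $m$ ends in zero. So the target is reachable if and only if the machine halts with zero counters.

Over ordered atoms, omit $\mathsf A$ and $\mathsf L$ and require $a_{i-1}<a_i$. The atoms are then distinct, and the same counter simulation applies. ∎

## 5 Related Work

The plan of verifying a sparse certificate in Theorem 1 comes from Raya and Kunčak [18], who also count by regions and keep few explicit indices. They build on the NP procedure of Kuncak and Rinard [15] for sets with cardinality constraints, and on [3]. Their indices carry no structure, and they do not consider renamings or transition systems.

The closest results are those of Hofman, Leroux and Totzke [12] and of Hofman and Różycki [13]. Cancelling a vector by summing over permutations, and treating separately the generators for which this is impossible, are ideas from these papers. For set places of fixed arity, the NEXPTIME upper bound is due to [13]. Theorem 2 supplies the matching lower bound. Lemma 2 adds a direct bound on the number of atoms that covers tuples and colours, as Theorem 3 requires.

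The combinations in Lemma 1 are a coloured, integer form of the designs used in Nullstellensatz lower bounds for the pigeonhole principle [1]. Related bounds on auxiliary points appear in the theory of FI-modules [2].

Ghosh, Hofman and Lasota [7,8] study orbit-finite linear systems, which include tuples. They prove decidability results for equations and undecidability for integer programming with orbit-finitely many inequalities. For ordered data of arity one, $\mathbb N$-solvability is equivalent to Petri net reachability [11].

For nets whose tokens carry pairs, reachability with nonnegative counters was already known to be undecidable [16]. Theorem 5 needs no condition on intermediate counter values. It shows that the decidability theorem of [9] extends neither to pairs nor to ordered atoms.

## 6 Conclusion and Future Work

We have determined the complexity of $\mathbb N$-solvability over unordered data for every arity above one. Together with [9], our results also locate the decidability border of integer reachability over equality atoms: the problem is decidable exactly when the arity or the number of registers is at most one.

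One complexity gap remains in our classification for tuples. With one register and arity two, we only know that integer reachability is NEXPTIME-hard and in 2NEXPTIME. It would also be useful to know the complexity of $\mathbb N$-solvability for a fixed set of generators, since the generators in our reduction depend on the input.
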